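\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\M}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large \bf Consecutive primes which become composite}
\vskip 5pt
{\Large \bf when a digit is changed, inserted or deleted}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\centerline{\bf Abstract}
\vskip 5pt\noindent
Fix a positive integer $k$. We prove that in a positive proportion of the strings of $k$ consecutive primes, every prime becomes composite whenever its value is altered by changing, inserting or deleting a digit, or by interchanging two adjacent digits. The operation may take place anywhere in the decimal expansion, the infinitely many leading zeros included. Infinitely many of these strings have bounded diameter. Apart from the distant leading zeros, the result holds in any finite set of bases at once, and for replacements of blocks of digits of bounded length.

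\section{Introduction}

A problem of M.~S.~Klamkin \cite{klamkin} from 1978 asks for a prime that turns into a composite number whenever one of its decimal digits is replaced by a different digit. Such primes are now called \textit{digitally delicate}, and the smallest is $294001$. In 1979, P.~Erd\H{o}s \cite{erdos} showed that there are infinitely many. In 2011, T.~Tao \cite{tao} showed that they make up a positive proportion of the primes, in any base. In 2016, J.~Hopper and P.~Pollack \cite{hp} also allowed a bounded number of digits to be attached at either end.

M.~Filaseta and J.~Southwick \cite{fs} brought the infinitely many leading zeros into the problem. A digitally delicate prime is \textit{widely digitally delicate} if changing any one of these zeros also gives a composite number. They proved that a positive proportion of the primes are of this kind, and J.~Grantham \cite{grantham} found an example. Filaseta and J.~Juillerat \cite{fj} then used covering systems to construct a reduced residue class in which all large primes are widely digitally delicate. By a theorem of D.~Shiu \cite{shiu}, they deduced that there are $k$ consecutive widely digitally delicate primes for every $k$.

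With T.~Luckner, the same authors \cite{fjl} constructed a reduced residue class whose large primes are widely digitally delicate in both of the bases $2$ and $10$ and are also Brier numbers (that is, $p\cdot 2^n\pm1$ is composite for all $n\ge1$). They observed that, by work of J.~Maynard \cite{dense}, a positive proportion of the strings of $k$ consecutive primes lie in such a class. Strings of bounded diameter are provided by \cite{bft}. Luckner and R.~J.~Philpott \cite{lp} have recently treated in the same way the operation of appending zeros and then changing the last digit.

Changing a digit is only one way to mistype a number. For example, deleting a zero from $294001$ leaves the prime $29401$. Composite numbers which stay composite when any digit is inserted were constructed in \cite{fkns} and \cite{fjs}, and Tao \cite[Section 3]{tao} raised the corresponding question for primes. We call a prime $p$ \textit{widely isolated} in base $b$ if every integer other than $p$ obtained from its base $b$ expansion, with its infinitely many leading zeros, by one of the following operations is composite:
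\begin{center}
changing a digit, \quad inserting a digit, \quad deleting a digit,\\
interchanging two adjacent digits.
\end{center}
The base is $10$ unless we say otherwise. A widely isolated prime is in particular widely digitally delicate. Our main result is the following, where $p_i$ denotes the $i$-th prime.

\begin{theorem}\label{main}
Let $k$ be a positive integer. The set of $i$ for which the consecutive primes $p_i,\ldots,p_{i+k-1}$ are all widely isolated has positive lower density. Infinitely many such $i$ satisfy $p_{i+k-1}-p_i\le C(k)$, where $C(k)$ depends only on $k$.
\end{theorem}

The earlier results on consecutive primes all rest on a residue class which forces the desired property. That approach does not apply here. Inserting the digit $d$ in position $j$ replaces $n$ by
\begin{equation}\label{insert}
n+9\cdot10^j\lfloor n/10^j\rfloor+d\cdot10^j,
\end{equation}
and the residue of this number is in general not determined by $d$, $j$ and the residue of $n$. We use a covering system only for the distant leading zeros. Everything else is handled by a sieve argument, which works in all bases.

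\begin{definition}
Let $t\ge2$ be an integer. An integer $y'\ne y$ is a $t$-neighbor of the positive integer $y$ if there are integers $2\le b\le t$, $0\le j\le t\log y$ and $0\le \ell,\ell'\le t$ such that
\begin{equation}\label{neighbor}
y'\equiv y \pmod{b^j}\qquad\text{and}\qquad \lfloor y'/b^{j+\ell'}\rfloor=\lfloor y/b^{j+\ell}\rfloor .
\end{equation}
A prime is $t$-isolated if all of its $t$-neighbors are composite.
\end{definition}

\noindent
Thus $y'$ arises from $y$ on replacing a block of $\ell$ base $b$ digits, starting in position $j$, by an arbitrary block of $\ell'$ digits.

\begin{theorem}\label{general}
Let $k$, $t\ge2$, $a$ and $q$ be positive integers with $\gcd(a,q)=1$. The set of $i$ for which $p_i,\ldots,p_{i+k-1}$ are all $t$-isolated and congruent to $a$ modulo $q$ has positive lower density. Infinitely many such $i$ satisfy $p_{i+k-1}-p_i\le C(k,t,q)$.
\end{theorem}

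To deduce Theorem~\ref{main}, note that the four operations have the form \eqref{neighbor} with $\ell,\ell'\le2$. If $b\le t$ and the position $j$ exceeds $t\log p$, then $b^j>p$, and the result of the operation is $p+db^j$ with $0\le d<b$. Hence a $t$-isolated prime is widely isolated in base $b$ as soon as every change of a leading zero gives a composite number. Theorem~\ref{main} follows on taking $t=10$ and the residue class of \cite{fj}.

The same deduction works in every base in which the leading zeros can be handled by a covering system; see \cite{fs} for some such bases. The residue class of \cite{fjl} gives the following.

\begin{theorem}
Theorem~\ref{main} remains true if each of the $k$ primes is required to be a Brier number and to be widely isolated in both base $2$ and base $10$.
\end{theorem}

We prove Theorem~\ref{general} with a weight having two factors. The first is a Maynard--Tao weight \cite{small}, which produces many primes among $K$ chosen translates of $n$. The second suppresses primes among about $\log n$ other translates. It is a variant of the truncated products of divisor sums introduced in OpenAI's work on long gaps between primes \cite{long} and adapted to large shifts by A.~Radomskii \cite{radomskii}; see \cite{positive} for the related theorem that large gaps have positive lower density. Our treatment of the small primes follows \cite{bfm}.

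The main point is that \eqref{insert} can be viewed as a translate of $n$ by an amount that varies slowly with $n$. Congruence conditions on this amount have Fourier expansions of small $\ell^1$-norm, a feature familiar from work on primes with prescribed digits (cf.~\cite{bourgain}). This lets us treat the amount as a constant when we sum over primes. The lowest digits cannot be handled in this way. We show instead that they spoil a small proportion of the primes produced, with a bound independent of $K$.

Two questions are left open. We do not decide whether widely digitally delicate primes exist in every base, a question asked in \cite{fj}. In a general base, Theorem~\ref{general} reaches the leading zeros only up to position $t\log p$. We also do not decide whether two or three successive operations can be allowed; see \cite{tao} for a heuristic against this in large bases. With four, the density statement is false. Indeed, the $N$-digit primes having no other prime within four changes of digits have disjoint Hamming balls of radius $2$, so there are $O(10^N/N^2)$ of them.

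\section{The first steps of the proof}

Fix $k,t,a,q$ as in Theorem~\ref{general}. After passing to a subclass, we may suppose that $q$ has a prime factor exceeding $t^t$. Let $\eta\in(0,1/100)$ be sufficiently small in terms of $k$ and $t$. For large $x$, put
\[
\varepsilon=\frac{\eta^3}{1000},\quad R=x^{10\varepsilon},\quad Y=\Big\lceil \frac{x}{R^8}\Big\rceil,\quad H=\lfloor\log x\rfloor,\quad z=\frac{\log x}{\exp(\sqrt{\log\log x})}.
\]
Further constants $L,K,C_1,u_0,L'$ will be chosen after $\eta$, in this order. Implied constants and the rates in $o(1)$ may depend on all fixed quantities, except that $\ll_t$ and $O_t$ indicate dependence on $t$ alone. We write $e(\gamma)=e^{2\pi i\gamma}$. We put $\Lambda'(n)=\log n$ if $n$ is prime and $\Lambda'(n)=0$ otherwise. A prime is \textit{large} if it exceeds $\sqrt x$.

\subsection{Two results on primes.}

The first is Vinogradov's estimate \cite[Chapter 25]{davenport}. If $\gcd(c,r)=1$ and $|\gamma-c/r|\le r^{-2}$, then
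\begin{equation}\label{vinogradov}
\sum_{n\le N}\Lambda'(n)e(\gamma n)\ll\big(Nr^{-1/2}+N^{4/5}+N^{1/2}r^{1/2}\big)(\log N)^4 .
\end{equation}

The second is P.~X.~Gallagher's prime number theorem \cite{gallagher}, in the form given in \cite[Lemmas 4.1 and 4.3]{mv}. There are absolute constants $c_1,c_2,c_3>0$ such that the following holds for $\exp(\sqrt{\log N})\le Q\le N^{c_1}$. At most one primitive character of conductor at most $Q$ has an $L$-function with a real zero in $[1-c_2/\log Q,1)$, and this exceptional character is real. With it omitted from the sum over primitive characters below, we have
\begin{equation}\label{gall}
\sum_{r\le Q}\ \sideset{}{^*}\sum_{\chi \bmod r}\Big|\sum_{y<n\le y+Y}\chi(n)\Lambda'(n)-\one_{r=1}Y\Big|\ll\Big(Y+\frac NQ\Big)\exp\Big(-c_3\frac{\log N}{\log Q}\Big)
\end{equation}
for positive integers $y$ and $Y$ with $y+Y\le N$. The implied constant is absolute.

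We take $N=3x$ and $Q=R^8$. Since $\eta$ is small, the left side of \eqref{gall} is then at most $Y/2$. Let $p^*$ be the largest prime factor of the conductor of the exceptional character, with $p^*=1$ if there is no such character. The conductor tends to infinity with $x$ and is squarefree apart from a bounded power of $2$. So either $p^*=1$ or $p^*$ is as large as we please. Put
\[
W=q\prod_{p\le z,\ p\nmid qp^*}p,\qquad P=\prod_{p\le\sqrt x,\ p\nmid Wp^*}p,\qquad Z=\frac{\varphi(W)}{W}\log x .
\]
Then $Z\asymp\log x/\log\log x$ and $\log W\ll z=o(Z)$. In particular, $W=x^{o(1)}$. Every prime up to $t$ divides $W$.

We write $\M f$ for the mean value of a periodic function $f$ of $n$. If $f$ has period $P$, then $\M_hf$ is its mean over the $n$ with $\gcd(n+h,P)=1$.

\begin{lemma}\label{primes}
Let $m\in(x,2x]$, $h\in[1,H]$ and $n_0$ be integers with $\gcd(n_0+h,W)=1$. Let $f\ge0$ be a linear combination of indicator functions of residue classes to moduli $d\mid P$ with $Wd\le R$. Then
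\[
\frac1Y\sum_{\substack{m<n\le m+Y\\ n\equiv n_0\ (W)}}\Lambda'(n+h)f(n)\ge\frac{\M_hf}{2\varphi(W)} .
\]
\end{lemma}

\begin{proof}
On the units modulo $WP$, expand $y\mapsto\one_{y\equiv n_0+h\,(W)}f(y-h)$ as $\sum_\chi c_\chi\chi(y)$. The principal character has coefficient $c_0=\M_hf/\varphi(W)$, and $|c_\chi|\le c_0$ because $f\ge0$. Only characters of conductor at most $R$ occur. By the choice of $p^*$, none is induced by the exceptional character. The primes $n+h$ in the sum do not divide $WP$. Hence \eqref{gall} shows that the sum is at least $c_0Y/2$.
\end{proof}

\subsection{The sieve weights.}

Fix a smooth function $F:\mathbb R\to[0,1]$ which equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Let $\kappa=\int_0^1F'(v)^2\,dv$. For fixed $\delta\in(0,1/2]$, define
\[
\lambda_\delta(y)=\sum_{\substack{d\mid y\\ \gcd(d,Wp^*)=1}}\mu(d)F\Big(\frac{\log d}{\delta\log x}\Big).
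\]
Only $d\le x^\delta$ contribute, and $\lambda_\delta(y)=1$ if $y$ is a large prime. By a \textit{shift} we mean a rational number whose numerator and denominator have size at most $x^{O(1)}$ and whose denominator has no prime factor exceeding $t$. For rational $y$, the condition $d\mid y$ refers to the numerator.

The next lemma is a standard computation (cf.~\cite[Appendix D]{gt}). Our $z$ is large enough that no singular series appears.

\begin{lemma}\label{means}
Fix nonempty finite lists $\cD_1,\ldots,\cD_r$ of numbers in $(0,1/2]$. Uniformly for distinct shifts $s_1,\ldots,s_r$, we have
\[
\M\prod_{l=1}^r\prod_{\delta\in\cD_l}\lambda_\delta(n+s_l)=Z^{-r}\big(c(\cD_1)\cdots c(\cD_r)+o(1)\big),
\]
where $c(\cD)$ is a constant depending only on $\cD$ and $F$. The same holds with $\M_h$ in place of $\M$ if $h$ is an integer shift different from each $s_l$. Moreover,
\[
c(\delta)=0,\qquad c(\delta,\delta)=\kappa/\delta,\qquad c(\delta,\delta')=c(\delta',\delta)=0\quad\text{if }\delta\ge2\delta' .
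\]
\end{lemma}

\begin{proof}
Put $F_\delta(v)=F(v/\delta)$. Fourier inversion, applied to $e^vF_\delta(v)$, gives
\[
F_\delta(v)=\int_{\mathbb R}\psi_\delta(\tau)e^{-(1+i\tau)v}\,d\tau
\]
with $\psi_\delta$ rapidly decreasing. Insert this in each factor, with $v=\log d/\log x$ and a separate variable $\tau$ for each factor. The mean becomes the integral of an Euler product, over $p\nmid Wp^*$, against $\prod\psi_\delta(\tau)$. This product converges absolutely and is $(\log x)^{O(1)}$ in size at most. So we may restrict all variables to $|\tau|\le\sqrt{\log x}$.

Let $\mathcal A$ run over the nonempty sublists of each of $\cD_1,\ldots,\cD_r$, and let $\sigma_{\mathcal A}$ be the sum of the numbers $1+i\tau$ belonging to $\mathcal A$. If the shifts (including $h$, in the case of $\M_h$) are distinct modulo $p$, the Euler factor at $p$ is
\[
1+\sum_{\mathcal A}(-1)^{|\mathcal A|}p^{-1-\sigma_{\mathcal A}/\log x}+O(p^{-2}).
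\]
At the other primes it is $1+O(1/p)$. These primes, together with $p^*$, divide a nonzero integer of size $x^{O(1)}$. The sum of the reciprocals of those exceeding $z$ is therefore at most
\[
\sum_{z<p\le\log x}\frac1p+O\Big(\frac1{\log\log x}\Big)=o(1).
\]
The pole of the zeta function gives
\[
\prod_{p>z}\big(1-p^{-1-\sigma_{\mathcal A}/\log x}\big)^{-1}=(1+o(1))\frac{Z}{\sigma_{\mathcal A}} .
\]
Hence the Euler product equals
\[
(1+o(1))\prod_{\mathcal A}(Z/\sigma_{\mathcal A})^{(-1)^{|\mathcal A|}}=(1+o(1))Z^{-r}\prod_{\mathcal A}\sigma_{\mathcal A}^{(-1)^{|\mathcal A|+1}} .
\]
The last product grows at most polynomially in the variables $\tau$, and it factors over $l$. Integrating gives the asymptotic formula.

For a list with one entry, the integrand contains the factor $\sigma=1+i\tau$, and $c(\delta)=-F_\delta'(0)=0$. For two entries, the factor is $\sigma\sigma'/(\sigma+\sigma')$, and $c(\delta,\delta')=\int_0^\infty F_\delta'F_{\delta'}'$. On $[0,\infty)$, the function $F'_\delta$ is supported in $[\delta/2,\delta]$. The stated values follow.
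\end{proof}

We now define the two factors of the weight. Write $\cD(L)=\{\varepsilon2^{-l}:1\le l\le L\}$. For a set $\cH=\{h_1,\ldots,h_K\}$ of integers in $[1,H]$, let
\[
A(n)=\sum_{\substack{\delta_1,\ldots,\delta_K\in\cD(L)\\ \delta_1+\cdots+\delta_K\le\varepsilon}}\ \prod_{l=1}^K\lambda_{\delta_l}(n+h_l).
\]
For a finite list $S$ of integer shifts, let
\[
B(n)=\sum_{S'\subseteq S}\ \sum_{\substack{\delta:S'\to\cD(L')\\ \sum\delta(s)\le\varepsilon}}\ \prod_{s\in S'}\frac{-\lambda_{\delta(s)}(n+s)}{L'} .
\]
Only sublists with $|S'|\le2^{L'}$ contribute. For $h\in\cH$, let $A_h$ be obtained from $A$ by replacing each $\lambda_\delta(n+h)$ by $1$. Define $B_s$ for $s\in S$ in the same way. Thus $A(n)=A_h(n)$ if $n+h$ is a large prime, and $B(n)=B_s(n)$ if $n+s$ is a large prime.

\begin{lemma}\label{weights}
There are $L$, $K$ and positive constants $I$, $J$, depending only on $k$ and $\varepsilon$, with $KJ\ge8kI$ and the following property. For every $u_0>0$, there are $L'$ and a polynomial $G$, with $G(u)\ge1$ for $u\ge0$, such that the estimates below hold uniformly. Here $S$ consists of $uZ$ distinct integer shifts outside $\cH$, where $u\le u_0$. Also $h\in\cH$, the shift $s'$ lies outside $\cH\cup S$, and $\theta\in(0,1/2]$ is fixed.
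\begin{align}
\M\,A^2B^2&=\big(IG(u)+o(1)\big)Z^{-K},\label{w1}\\
\M_h\,A^2B^2&=\big(JG(u)+o(1)\big)Z^{1-K},\label{w2}\\
\M\,A_h^2B^2\lambda_\theta(n+h)^2\lambda_\theta(n+s')^2&=\big(\kappa^2\theta^{-2}JG(u)+o(1)\big)Z^{-K-1},\label{w3}\\
\sum_{s\in S}\M\,A^2B_s^2\lambda_\varepsilon(n+s)^2&\le\big(IG(u)/K+o(1)\big)Z^{-K}.\label{w4}
\end{align}
If instead $s'\in S$, the left side of \eqref{w3} is $O(Z^{-K-1})$.
\end{lemma}

\begin{proof}
Expand the squares in \eqref{w1}. There are $O(Z^r)$ terms involving exactly $r$ elements of $S$. By Lemma~\ref{means}, each has mean $Z^{-K-r}(c+o(1))$. The constant $c$ vanishes unless the two terms taken from $A$ are the same and the two terms taken from $B$ are the same. The same reasoning applies to \eqref{w2}, where $A=A_h$, and to \eqref{w3}. It also proves the final assertion. Counting the diagonal terms gives \eqref{w1}--\eqref{w3} with
\[
I=\sum_{\delta_1+\cdots+\delta_K\le\varepsilon}\ \prod_{l=1}^K\frac{\kappa}{\delta_l},\qquad
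J=\sum_{\delta_2,\ldots,\delta_K}\Big(\#\Big\{\delta_1:\sum_{l=1}^K\delta_l\le\varepsilon\Big\}\Big)^2\prod_{l=2}^K\frac{\kappa}{\delta_l},
\]
where all $\delta_l\in\cD(L)$, and
\[
G(u)=\sum_{\substack{r_\delta\ge0\\ \sum r_\delta\delta\le\varepsilon}}\ \prod_{\delta\in\cD(L')}\frac1{r_\delta!}\Big(\frac{u\kappa}{L'^2\delta}\Big)^{r_\delta}.
\]

Let $V=\sum_{\delta\in\cD(L)}\kappa/\delta$, and take $L\ge64k\kappa/\varepsilon$ and $K=\lceil\varepsilon V/(4\kappa L)\rceil$. Choose $\delta_2,\ldots,\delta_K$ independently at random, giving $\delta$ the probability $\kappa/(\delta V)$. Their sum has expectation $(K-1)\kappa L/V\le\varepsilon/4$. So it is at most $\varepsilon/2$ with probability at least $1/2$, and then all $L$ values of $\delta_1$ are allowed. Hence $J\ge L^2V^{K-1}/2$ and $0<I\le V^K$. This gives
\[
KJ/I\ge KL^2/(2V)\ge\varepsilon L/(8\kappa)\ge8k .
\]

For \eqref{w4}, write $B_s$ as a sum over $S'\subseteq S\setminus\{s\}$ and maps $\delta$. Each term is the corresponding term of $B$ multiplied by
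\[
1-\frac1{L'}\#\Big\{\delta'\in\cD(L'):\delta'+\sum_{s''\in S'}\delta(s'')\le\varepsilon\Big\}.
\]
This factor lies in $[0,1]$ and vanishes when $\sum\delta(s'')\le\varepsilon/2$. So the left side of \eqref{w4} is at most $\big(u_0\kappa\varepsilon^{-1}IG^*(u)+o(1)\big)Z^{-K}$, where $G^*$ is the part of $G$ with $\sum r_\delta\delta>\varepsilon/2$.

Regard the $r_\delta$ as independent Poisson variables with means $u\kappa/(L'^2\delta)$. Then $\sum r_\delta\delta$ has expectation $u\kappa/L'$. It therefore exceeds $\varepsilon/2$ with probability at most $\beta=2u_0\kappa/(\varepsilon L')$. For large $L'$, we get $G^*(u)/G(u)\le\beta/(1-\beta)\le\varepsilon/(Ku_0\kappa)$, and \eqref{w4} follows.
\end{proof}

\subsection{Listing the neighbors.}

Let
\[
\cC=\{cb^j:\ 0<|c|\le t^t,\ 2\le b\le t,\ 0\le j\le t\log3x\},
\]
and put $\ell_0=t^2+1$. An \textit{edit} is a tuple $E=(b,j,\ell,g,g')$ of nonnegative integers such that $b\in[2,t]$ is not a perfect power and
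\[
b^j\le Wx,\quad 1\le\ell<2\ell_0,\quad \ell\ne\ell_0,\quad g<b^{\ell_0},\quad g'<b^\ell,\quad g\not\equiv g'\pmod b .
\]
There are $O_t(1)$ edits for each $j$. The edit $E$ \textit{applies} to $y$ if $\lfloor y/b^j\rfloor\equiv g\pmod{b^{\ell_0}}$. It then replaces the block $g$ of length $\ell_0$ by the block $g'$ of length $\ell$, giving
\begin{align}
E(y)&=y+(b^\ell-b^{\ell_0})b^j\lfloor y/b^{j+\ell_0}\rfloor+(g'-g)b^j\label{edit1}\\
&=\rho y+(1-\rho)v+(g'-g)b^j .\label{edit2}
\end{align}
Here $\rho=b^{\ell-\ell_0}\neq1$, and $v$ is the least nonnegative residue of $y$ modulo $b^{j+\ell_0}$. Note that $b^j$ is the highest power of $b$ dividing $E(y)-y$, and that $\rho$ determines $b$ and $\ell$. We call the edit
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\textit{low} & if $b^j\le x^{\eta-\eta^3}$, & \textit{marginal} & if $x^{\eta-\eta^3}<b^j\le x^\eta$,\\[2pt]
\textit{middle} & if $x^\eta<b^j\le x/W^2$, & \textit{top} & if $b^j>x/W^2$.
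\end{tabular}
\end{center}

Only $O(1)$ of the numbers $c$ and $c/(\rho-1)$, with $c\in\cC$ and $\rho$ as above, lie in $[x/2,3x]$. We fix an interval $\cI\subseteq(x,2x]$ of integers, with $|\cI|\gg x$, at distance $\gg x$ from all of these numbers. When $E$ applies to $m+h$, we write
\[
s(m,h,E)=E(m+h)-m .
\]

\begin{lemma}\label{list}
Let $m\in\cI$.

(a) Let $1\le h\le H$. Every $t$-neighbor of $y=m+h$ is $\gg x$. It either lies in $y+\cC$ or equals $E(y)$ for an edit $E$ which applies to $y$.

(b) Let $h$ run over $[1,H]$, and let $E$ run over the marginal and middle edits which apply to $m+h$. Then the integers $s(m,h,E)$ are distinct, and none lies in $[1,H]$ or in $[1,H]+\cC$.
\end{lemma}

\begin{proof}
(a) Suppose that \eqref{neighbor} holds. If $\ell=\ell'$, or if both floors are $0$, then $y'-y\in\cC$, and $y'\gg x$ by the choice of $\cI$. Otherwise $\ell\ne\ell'$ and $y'\asymp y$. Write $b=b_0^r$ with $b_0$ not a perfect power, and replace $b,j,\ell,\ell'$ by $b_0,rj,r\ell,r\ell'$. The two lengths are now at most $t^2$. The equality of floors in \eqref{neighbor} persists if $j$ is increased, or if both lengths are increased by the same amount. So we may suppose that $b^j$ is the highest power of $b$ dividing $y'-y$ and that the block removed has length $\ell_0$. This describes an edit.

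(b) By \eqref{edit2}, we have $s(m,h,E)=(\rho-1)m+o(x)$. The choice of $\cI$ gives the second assertion. This also shows that two equal values have the same $\rho$, and hence the same $b$ and $\ell$. Since $s(m,h,E)\equiv h\pmod{b^j}$ and $b^j>H$, they have the same $h$. The highest power of $b$ dividing $s(m,h,E)-h$ then determines $j$. Finally, $m+h$ determines $g$, and \eqref{edit1} determines $g'$.
\end{proof}

\subsection{Choosing a residue class.}

Given a residue class $n_0$ modulo $W$, we call an integer $s$ \textit{live} if $\gcd(n_0+s,W)=1$. By Brun's sieve, the interval $[1,H]$ contains $O(Z)$ live integers. A pair $(n_0,\cH)$, with $\cH\subseteq[1,H]$ and $|\cH|=K$, is \textit{suitable} if
\begin{itemize}
\item[(i)] each $h\in\cH$ is live and satisfies $n_0+h\equiv a\pmod q$;
\item[(ii)] the set $\cH+\cC$ contains at most $C_1Z$ live integers.
\end{itemize}
For such a pair, $\cH+\cC$ is disjoint from $\cH$. Indeed, the elements of $\cH$ are congruent modulo $q$, and $q$ divides no element of $\cC$.

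\begin{lemma}\label{suitable}
If $C_1$ is large enough, there are $\gg WZ^K$ suitable pairs. There is also a suitable pair with $\cH=\cH_0=\{lq\,K!:1\le l\le K\}$.
\end{lemma}

\begin{proof}
Let $y$ be a random unit modulo $W$ with $y\equiv a\pmod q$. For $c\in\cC$, the probability that $y+c$ is a unit is at most
\[
\prod_{p\mid W,\ p\nmid qc}(1-1/p)\ll\varphi(W)/W .
\]
Since $|\cC|\ll\log x$, at least half of these $y$ have $y+c$ a unit for at most $C_1Z/K$ values of $c$, provided $C_1$ is large. On average over $n_0$, there are $\gg Z$ integers $h\in[1,H]$ for which $n_0+h$ is such a $y$. Any $K$ of them give a suitable pair. The first assertion follows by convexity.

For the second, we use an argument going back to Romanoff. There are classes $n_0$ satisfying (i) for $\cH_0$, and we choose one at random. Fix $h\in\cH_0$, $b\in[2,t]$ and $0<|c|\le t^t$. Let $W'$ be the product of the primes dividing $W$ but not $qbc$, and let $N_j=\prod_{h'\in\cH_0}(h+cb^j-h')$. The probability that $h+cb^j$ is live is at most
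\[
\prod_{p\mid W',\ p\nmid N_j}\Big(1-\frac1p\Big)\ll\frac{\varphi(W)}{W}\sum_{d\mid\gcd(W',N_j)}\frac1d .
\]
The condition $d\mid N_j$ confines $b^j$ to at most $K^{\omega(d)}$ classes modulo $d$. Summing over $j$ therefore gives
\[
\ll\frac{\varphi(W)}{W}\sum_{d\mid W'}\frac{K^{\omega(d)}}{d}\Big(\frac{\log x}{\operatorname{ord}_d(b)}+1\Big).
\]
Every $d$ with $\operatorname{ord}_d(b)\le r$ divides $(b-1)(b^2-1)\cdots(b^r-1)$. So the sum of $K^{\omega(d)}/d$ over these squarefree $d$ is $O((\log2r)^K)$. A dyadic decomposition gives $\sum_d K^{\omega(d)}/(d\operatorname{ord}_d(b))\ll1$. Also $\sum_{d\mid W'}K^{\omega(d)}/d\ll(\log z)^K$. Thus the expected number of live elements of $\cH_0+\cC$ is $O(Z)$, and some $n_0$ satisfies (ii).
\end{proof}

Fix a suitable pair. We say that an edit $E$ is \textit{active} for $(m,h)$ if it applies to $m+h$ and $s(m,h,E)$ is live. For any integer $m$, let $S(m)$ be the list consisting of
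\begin{itemize}
\item the live elements of $([1,H]\setminus\cH)\cup(\cH+\cC)$, and
\item the integers $s(m,h,E)$, where $h\in\cH$ and $E$ is a middle edit active for $(m,h)$.
\end{itemize}
For $m\in\cI$, Lemma~\ref{list} shows that the entries are distinct and lie outside $\cH$.

\begin{lemma}\label{ordinary}
There is a constant $u_0$ such that, for every fixed $C$, all but $O(x(\log x)^{-C})$ of the $m\in\cI$ have the following two properties. First, $|S(m)|\le u_0Z$. Second, for each $h\in\cH$, there are $O_t(\eta^3Z)$ marginal edits active for $(m,h)$.
\end{lemma}

\begin{proof}
The first part of $S(m)$ has $O(Z)$ entries. Fix $h,b,\ell,g,g'$. Let $j$ run over the middle range or the marginal range. This consists of at most $\beta\log x$ consecutive integers, with $\beta=2$ or $\beta=2\eta^3$ respectively. It suffices to show that, outside a set of $m$ of the stated size, $O_t(\beta Z)$ values of $j$ give active edits.

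At the cost of a constant factor in the probabilities, take $m+h$ to be uniformly random in $[0,b^N)$, where $b^{N-1}\le3x<b^N$. Put $U_j=\lfloor(m+h)/b^{j+\ell_0}\rfloor$. By \eqref{edit1}, the edit in position $j$ can be active only if
\[
n_0+h+(b^\ell-b^{\ell_0})b^jU_j+(g'-g)b^j\quad\text{is coprime to }W .
\]
Let $\Delta\ll z$ be the least integer with $b^\Delta\ge W$. Conditionally on $U_{j+\Delta}$, which determines all later $U_{j'}$, the variable $U_j$ is uniform on an interval of $b^\Delta$ integers. So the displayed event has conditional probability at most $C_2\varphi(W)/W$, where $C_2$ depends only on $t$.

Let $X$ count these events as $j$ runs through one residue class modulo $\Delta$, and put $\nu=2C_2\beta Z/\Delta$. Conditioning successively, we find that the expectation of $2^X$ is at most $e^\nu$. Hence $X>3\nu$ with probability at most $e^{-\nu}$. Since $\nu\gg Z/z$, this is smaller than any fixed power of $1/\log x$. Summing over the $\Delta$ residue classes completes the proof.
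\end{proof}

We call these $m$ \textit{ordinary}, and we choose $L'$ and $G$ by Lemma~\ref{weights} with this $u_0$.

\section{Finishing the proof}

Let $(n_0,\cH)$ be a suitable pair; all estimates are uniform in the pair. Write $B(n,m)$ for the function $B$ formed with the list $S(m)$, and put
\[
w(n,m)=\one_{n\equiv n_0\,(W)}\,A(n)^2B(n,m)^2 .
\]
We give $n\in\cI$ the weight $w(n,n)$. The first task is to let the two arguments vary independently.

\subsection{Separating the digits from the congruences.}

An \textit{arc} modulo $Q$ is a union of consecutive residue classes modulo $Q$. A function $\Phi(n,m)$ has \textit{type} $(D,M)$ if it is a linear combination of functions
\begin{equation}\label{basic}
\one_{n\equiv c\,(d)}\,\Psi(m),
\end{equation}
with coefficients whose absolute values sum to at most $D$. Here $d\le D$, and $\Psi$ is the indicator function of an intersection of $O(1)$ arcs with moduli in $[M,x^2]$.

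The functions we use are sums of $(\log x)^{O(1)}$ terms, with bounded coefficients, of the form
\[
\one_{n\equiv n_0\,(W)}\prod_{l}\lambda_{\delta_l}(n+s_l),\qquad \sum_l\delta_l\le\beta<1/2 .
\]
Each product has $O(1)$ factors. Each $s_l$ is either a constant integer or some $s(m,h,E)$. In the second case the term is taken to be $0$ unless $E$ is active for $(m,h)$. We claim that
\begin{equation}\label{type}
\text{such a sum has type }(x^{2\beta+o(1)},M)\text{ if all the edits involved have }b^j\ge M .
\end{equation}
Indeed, expanding the divisor sums in one term gives at most $x^\beta$ tuples $(d_l)$. For each variable shift, split according to the residue of $\lfloor(m+h)/b^j\rfloor$ modulo $b^{\ell_0}Wd_l$. This gives at most $x^{\beta+o(1)}$ cases. Each residue confines $m$ to an arc modulo $b^{j+\ell_0}Wd_l$. By \eqref{edit1}, it also determines whether $E$ is active and determines $s_l$ modulo $d_l$. The conditions on $n$ are then inconsistent or define one residue class, to a modulus at most $Wx^\beta$. This proves \eqref{type}.

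In particular, taking $\beta=4\varepsilon$, we see that $w$ has type $(R,x^\eta)$.

\begin{lemma}\label{separate}
(a) If $\Phi$ has type $(x^{\eta/10},x^{\eta/2})$, then
\[
\sum_{n\in\cI}\Phi(n,n)=\sum_{m\in\cI}\M\,\Phi(\cdot,m)+O(x/R).
\]

(b) Suppose that $|f(n)|\le x^{o(1)}$ on $[x,3x]$. Suppose also that
\begin{equation}\label{hyp}
\Big|\sum_{n\in\cI}f(n)e((\alpha+\xi)n)\Big|\le x^{1+o(1)}R^{-2}
\end{equation}
whenever $\alpha$ is rational with denominator at most $R$ and $R^6/x\le|\xi|\le R^4x^{-\eta}$. If $\Phi$ has type $(R,x^\eta)$, then
\[
\sum_{n\in\cI}f(n)\Phi(n,n)=\sum_{m\in\cI}\frac1Y\sum_{m<n\le m+Y}f(n)\Phi(n,m)+O(x^{1+o(1)}/R).
\]
\end{lemma}

\begin{proof}
(a) In \eqref{basic}, the function $\Psi$ is constant on each of $O(x^{1-\eta/2})$ intervals partitioning $\cI$. On each interval, the number of $n\equiv c\pmod d$ differs from its expected value by $O(1)$. The total error is $O(x^{1-\eta/2+\eta/10})$, which is $O(x/R)$.

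(b) It suffices to treat one function \eqref{basic}, with an error $O(x^{1+o(1)}R^{-2})$. For a positive integer $N$, write $\Psi_N(n)=N^{-1}\sum_{y=1}^N\Psi(n-y)$. Let $Y_1=\lceil x^\eta/R^2\rceil$. The function $\Psi$ changes value $O(x^{1-\eta})$ times in $[0,3x]$. So $\Psi(n)=\Psi_{Y_1}(n)$ for all but $O(x/R^2)$ of the $n\in\cI$, and we may replace $\Psi$ by $\Psi_{Y_1}$.

The Fourier coefficients of an arc modulo $Q$ have absolute sum $O(\log2Q)$. Hence $\Psi(m)=\sum_\xi a_\xi e(\xi m)$, a finite sum with $|\xi|\le1/2$ and $\sum|a_\xi|\le(\log x)^{O(1)}$. With $\Gamma_N(\xi)=N^{-1}\sum_{y=1}^Ne(-\xi y)$, we have
\[
\Psi_{Y_1}(n)-\Psi_Y(n)=\sum_\xi a_\xi\big(\Gamma_{Y_1}(\xi)-\Gamma_Y(\xi)\big)e(\xi n).
\]
If $|\xi|<R^6/x$, both averages $\Gamma$ are $1+O(R^{-2})$. If $|\xi|>R^4x^{-\eta}$, both are $O(R^{-2})$. For the remaining $\xi$, write $\one_{n\equiv c\,(d)}$ as an average of additive characters and apply \eqref{hyp}. So we may replace $\Psi_{Y_1}$ by $\Psi_Y$.

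Finally, put $m=n-y$. Changing the range of $m$ from $\cI-y$ to $\cI$ costs $O(Yx^{o(1)})$.
\end{proof}

We apply part (b) to two functions. Let $h\in\cH$, and let $E$ be a low edit. Put $\chi_E(n)=1$ if $E$ applies to $n+h$ and $\gcd(E(n+h),W)=1$, and put $\chi_E(n)=0$ otherwise. Define
\[
f_E(n)=\chi_E(n)\,\lambda_{1/100}(n+h)^2\,\lambda_{1/100}(E(n+h))^2 .
\]

\begin{lemma}\label{check}
Both $\Lambda'(n+h)$ and $f_E(n)$ satisfy the hypotheses on $f$ in Lemma~\ref{separate}(b).
\end{lemma}

\begin{proof}
The pointwise bound is clear for $\Lambda'$ and follows from the divisor bound for $f_E$.

For $\Lambda'$, Dirichlet's approximation theorem gives a reduced fraction $c/r$ with $r\le x/R^4$ and $|\alpha+\xi-c/r|\le R^4/(rx)$. If $r<R^4$, then $|\alpha-c/r|\le2R^4x^{-\eta}<R^{-5}$. This forces $\alpha=c/r$ and $|\xi|\le R^4/x$, which is false. So $r\ge R^4$, and \eqref{hyp} follows from \eqref{vinogradov}.

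For $f_E$, put $M=b^{j+\ell_0}\ll x^\eta/R^{100}$. Expand the four divisor sums, and consider a term in which the divisors have least common multiple $d\le x^{1/25}$. It has period $MWd\le x^{1/10}$. By \eqref{edit2}, within each residue class modulo $M$ it is supported on at most one class modulo $d$. Its Fourier coefficients are therefore at most $1/d$ in absolute value. There are at most $x^{o(1)}$ terms for each $d$. A frequency with denominator $r$ occurs only if $r/\gcd(r,MW)$ divides $d$. Thus
\[
f_E(n)=\sum_\gamma a_\gamma e(\gamma n),\qquad |a_\gamma|\le x^{o(1)}\min(1,MW/r),
\]
where $\gamma$ runs over the fractions modulo $1$ with denominator $r\le x^{1/10}$.

Those $\gamma$ with $\|\gamma+\alpha+\xi\|\ge x^{-1/2}$ contribute at most $x^{7/10+o(1)}$ to \eqref{hyp}. There is at most one other $\gamma$. If it is $-\alpha$ modulo $1$, it contributes at most $x^{o(1)}/|\xi|\le x^{1+o(1)}R^{-6}$. Otherwise
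\[
1/(rR)\le\|\gamma+\alpha\|\le2R^4x^{-\eta}.
\]
Then $r\ge x^\eta/(2R^5)$ and $|a_\gamma|\le x^{o(1)}R^{-95}$. This proves \eqref{hyp}.
\end{proof}

\subsection{Four weighted sums.}

For $n\in\cI$, we define three counting functions.
\begin{itemize}
\item $X_0(n)$ is the number of $h\in\cH$ for which $n+h$ is prime.
\item $X_1(n)$ is the number of $s\in S(n)$ for which $n+s$ is a large prime.
\item $X_2(n)$ is the number of $h\in\cH$ for which $n+h$ is prime and some low, marginal or top edit turns $n+h$ into a large prime.
\end{itemize}
Write $\langle X\rangle=\sum_{n\in\cI}X(n)w(n,n)$. Put $u(m)=|S(m)|/Z$ and
\[
T=\frac1{WZ^K}\sum_{m\text{ ordinary}}G(u(m))\asymp\frac{x}{WZ^K}.
\]

\begin{lemma}\label{sums}
There is a constant $C_3$, depending only on $t$, such that
\begin{align*}
\langle1\rangle&=(I+o(1))T,& \langle X_0\rangle&\ge(KJ/2+o(1))T,\\
\langle X_1\rangle&\le(I/K+o(1))T,& \langle X_2\rangle&\le(C_3\eta KJ+o(1))T .
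\end{align*}
\end{lemma}

\begin{proof}
Since $T=x^{1-o(1)}$, the errors in Lemma~\ref{separate} are negligible, even after summing over $O(\log x)$ edits. For every $m\in\cI$, each mean value over $n$ below is at most $(\log x)^{O(1)}/W$, by Lemma~\ref{means} applied term by term. So by Lemma~\ref{ordinary}, the $m$ which are not ordinary contribute $o(T)$.

The formula for $\langle1\rangle$ follows from Lemma~\ref{separate}(a) and \eqref{w1}. For $X_1$, we have
\[
X_1(n)B(n,n)^2\le\sum_{s\in S(n)}B_s(n,n)^2\lambda_\varepsilon(n+s)^2 .
\]
The bound follows from \eqref{type} with $\beta=6\varepsilon$, Lemma~\ref{separate}(a) and \eqref{w4}.

For $X_0$, fix $h\in\cH$. Lemmas~\ref{separate}(b), \ref{check} and \ref{primes}, together with \eqref{w2}, give
\[
\sum_{n\in\cI}\Lambda'(n+h)w(n,n)\ge\frac{J+o(1)}{2\varphi(W)Z^{K-1}}\sum_{m\text{ ordinary}}G(u(m))=\Big(\frac J2+o(1)\Big)T\log x .
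\]
Divide by $\log3x$ and sum over $h$.

For $X_2$, it is enough to show that each $h\in\cH$ contributes at most $(O_t(\eta J)+o(1))T$. Recall that $A(n)=A_h(n)$ when $n+h$ is prime. Put
\[
w_h(n,m)=\one_{n\equiv n_0\,(W)}A_h(n)^2B(n,m)^2 .
\]

\textit{Marginal and top edits.} Take $\theta=\eta/100$. The contribution of such an edit $E$ is at most $\sum_{n\in\cI}\Phi(n,n)$, where
\[
\Phi(n,m)=w_h(n,m)\,\lambda_\theta(n+h)^2\,\lambda_\theta(n+s(m,h,E))^2
\]
if $E$ is active for $(m,h)$, and $\Phi(n,m)=0$ otherwise. By \eqref{type} with $\beta=4\varepsilon+4\theta<\eta/20$, Lemma~\ref{separate}(a) applies. The shift $s(m,h,E)$ is not in $\cH$, since it differs from $h$ by a nonzero multiple of $b^j>H$.

There are $O(z)$ top edits. By Lemma~\ref{weights}, each contributes $O(T/Z)$, so together they contribute $o(T)$. For a marginal edit, Lemma~\ref{list} gives $s(m,h,E)\notin S(m)$, so \eqref{w3} applies. Each ordinary $m$ has $O_t(\eta^3Z)$ active marginal edits. Their total contribution is therefore
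\[
\ll_t\eta^3\theta^{-2}JT\ll_t\eta JT .
\]

\textit{Low edits.} The contribution of a low edit $E$ is at most $\sum_{n\in\cI}f_E(n)w_h(n,n)$. By Lemmas~\ref{separate}(b) and \ref{check}, this equals
\begin{equation}\label{low}
\sum_{m\in\cI}\M\big(f_E\,w_h(\cdot,m)\big)+O(x^{1+o(1)}/R).
\end{equation}
Here we replaced each average over $m<n\le m+Y$ by the full mean. The error in doing so is $O(x^{-1/2})$ for each $m$. Indeed, the summand is a combination of bounded functions of period at most $Rx^{1/10}$, with coefficients of absolute sum at most $Rx^{1/25}$.

Let $M=b^{j+\ell_0}$. Consider a residue class modulo $MW$ on which $n\equiv n_0\pmod W$ and $\chi_E(n)=1$. By \eqref{edit2}, on this class $E(n+h)=\rho(n+s')$ for a fixed rational shift $s'$. Thus $\lambda_{1/100}(E(n+h))=\lambda_{1/100}(n+s')$. The shift $s'$ is not a live integer. Otherwise $n+s'$ and $\rho(n+s')$ would both be integers coprime to $b$, while $\rho\neq1$ is a power of $b$. Hence $s'\notin\cH\cup S(m)$. As $\gcd(MW,P)=1$, we can apply \eqref{w3} on each such class, now with $\theta=1/100$. For ordinary $m$, we obtain
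\[
\M\big(f_E\,w_h(\cdot,m)\big)\ll_t\frac{\pi_EJG(u(m))}{WZ^{K+1}},
\]
where $\pi_E$ is the proportion of the $n\equiv n_0\pmod W$ with $\chi_E(n)=1$.

Suppose that $M\ge W^2$. As $n$ runs through the class $n_0$ modulo $W$, the residue $v$ of $n+h$ modulo $M$ is uniformly distributed on an arithmetic progression. This progression has difference $\gcd(M,W)$ and at least $W$ terms. By \eqref{edit2}, each prime $p\mid W$ not dividing $b^\ell-b^{\ell_0}$ excludes one class of $v$ modulo $p$, and such a $p$ does not divide $M$. Therefore $\pi_E\ll_t\varphi(W)/W$.

There are $O_t(\eta\log x)$ low edits, and only $O(z)$ of them have $M<W^2$. So $\sum_E\pi_E\ll_t\eta Z$ for large $x$. Summing \eqref{low} over $E$ gives $(O_t(\eta J)+o(1))T$, as required.
\end{proof}

\subsection{Counting the strings.}

We take $\eta$ so small that $C_3k\eta\le1/4$. This is not circular, since $C_3$ depends only on $t$. Put
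\[
X(n)=X_0(n)-(k-1)-KX_1(n)-kX_2(n).
\]
By Lemma~\ref{sums} and the inequality $KJ\ge8kI$,
\begin{equation}\label{positive}
\langle X\rangle\ge\big(KJ/4-kI+o(1)\big)T\gg\frac{x}{WZ^K}.
\end{equation}

Suppose that $n\in\cI$, $n\equiv n_0\pmod W$ and $X(n)>0$. Since $X_0(n)\le K$, we have $X_1(n)=0$. Whenever $n+s$ is a large prime, $s$ is live. So every prime in $(n,n+H]$ lies in $n+\cH$, and in particular is congruent to $a$ modulo $q$. By Lemma~\ref{list}(a) and the definition of $S(n)$, each of these primes not counted by $X_2(n)$ is $t$-isolated.

The interval $(n,n+H]$ contains $X_0(n)-(k-1)$ strings of $k$ consecutive primes. At most $kX_2(n)$ of them contain a prime counted by $X_2(n)$. Since $X(n)>0$, the set $n+\cH$ contains a string of the kind required in Theorem~\ref{general}.

Apply this to the suitable pair with $\cH=\cH_0$ from Lemma~\ref{suitable}. For every large $x$, we obtain such a string in $(x,3x]$ with diameter less than $qK\cdot K!$. This proves the second assertion of Theorem~\ref{general}.

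For the first assertion, let $\Omega(n)$ be the sum of $w(n,n)$ over all suitable pairs. Let $\mathcal N$ be the set of $n\in\cI$ for which $(n,n+H]$ contains a string of the required kind. Since $X(n)\le K$, Lemma~\ref{suitable} and \eqref{positive} give
\[
\sum_{n\in\mathcal N}\Omega(n)\gg x .
\]

We next bound the second moment. Weights with different $n_0$ have disjoint supports, so let $w$ and $w'$ belong to suitable pairs $(n_0,\cH)$ and $(n_0,\cH')$. By \eqref{type} with $\beta=8\varepsilon$, Lemma~\ref{separate}(a) applies to $ww'$. Let $m$ be ordinary for both pairs. Each term in the expansion of $ww'$ involves all the shifts in $\cH\cup\cH'$, and $O(Z^r)$ terms involve exactly $r$ further shifts. By Lemma~\ref{means}, each of these terms has mean $O(W^{-1}Z^{-|\cH\cup\cH'|-r})$. The other $m$ are negligible as before. Hence
\[
\sum_{n\in\cI}w(n,n)w'(n,n)\ll\frac{x}{WZ^{|\cH\cup\cH'|}} .
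\]
For each $n_0$, there are $O(Z)$ live integers in $[1,H]$. So $O(Z^r)$ choices of $(\cH,\cH')$ have $|\cH\cup\cH'|=r$. Summing over these and over $n_0$, we get $\sum_{n\in\cI}\Omega(n)^2\ll x$.

The Cauchy--Schwarz inequality now gives $|\mathcal N|\gg x$. A given string lies in $(n,n+H]$ for at most $H$ values of $n$. Therefore, for every large $x$, the interval $(x,3x]$ contains $\gg x/\log x$ strings of the required kind. This completes the proof of Theorem~\ref{general}, and with it the proof of Theorem~\ref{main}.

\end{document}
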